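\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Two-sided Online Bipartite Matching:\\ Tight Degree Dependence and a $0.52$-Competitive Integral Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tang (2026) proved that $\Gamma^*\approx 0.526$ is the best competitive ratio for fractional online bipartite matching with two-sided vertex arrivals. We strengthen this theorem: on graphs of maximum degree $\Delta$ the best ratio is $\Gamma^*+\Theta(1/\Delta)$, and the negative result holds for arbitrarily large girth. We also give a $0.52$-competitive randomized integral algorithm for all bipartite graphs, improving the ratio $0.5+\Omega(1)$ of Gamlath et al.\ (FOCS 2019).
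\end{abstract}

\section{Introduction}
\label{sec:intro}

Karp, Vazirani, and Vazirani~\cite{KVV90} showed that $1-1/e$ is the optimal competitive ratio for online bipartite matching when one side of the graph is given in advance. Wang and Wong~\cite{WW15} removed this assumption. In their \emph{two-sided} model, the vertices of both sides come one at a time, each with its edges to earlier vertices, and an edge can be selected only at the moment it appears. An algorithm is $\Gamma$-competitive if its expected matching size is at least $\Gamma$ times the maximum matching size on every instance fixed in advance.

For fractional matchings, Wang and Wong, and later Tang and Zhang~\cite{TZ24}, obtained the ratio
\[
\Gamma^*:=\max_{k\ge1}\frac{1}{1+\left(\frac{k+1}{2}\right)^{\frac{k+1}{2k}}\left(\frac{k-1}{2}\right)^{\frac{k-1}{2k}}}\approx0.526~.
\]
After a sequence of weaker impossibility results~\cite{WW15,BST19,TZ24}, Tang~\cite{Tang26} proved that $\Gamma^*$ is optimal. To force the ratio $\Gamma^*+O(\varepsilon)$, his adversary uses complete bipartite pieces and degrees as large as $\varepsilon^{-m}$. The recursion depth $m$ comes from a limiting argument, which gives no bound on it.

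Our first result shows that degree $O(1/\varepsilon)$ suffices, that this is best possible, and that short cycles are not needed.

\begin{theorem}
\label{thm:degree}
There are absolute constants $c_1,c_2>0$ such that the following hold for all $\Delta\ge1$.
\begin{enumerate}
\item[(a)] For every $\ell$, no fractional algorithm has ratio above $\Gamma^*+c_1/\Delta$ on bipartite graphs of maximum degree at most $\Delta$ and girth greater than $\ell$, even if every vertex announces its side.
\item[(b)] Some fractional algorithm, which does not depend on $\Delta$, is $(\Gamma^*+c_2/\Delta)$-competitive on all graphs of maximum degree at most $\Delta$.
\end{enumerate}
Moreover, no fractional algorithm has ratio above $\Gamma^*+O(n^{-1/4})$ on bipartite graphs with at most $n$ vertices.
\end{theorem}

Letting $\Delta\to\infty$ in (a) recovers the theorem of~\cite{Tang26}. Our proof does not rely on that theorem. It gives an explicit distribution of instances that is independent of the algorithm.

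The bound $\Gamma^*$ also applies to randomized integral algorithms. For these, the best previous guarantee is $0.5+\Omega(1)$, with a small unspecified constant, due to Gamlath et al.~\cite{GKMSW19}. Our second result shows that $\Gamma^*$ is close to the truth here as well.

\begin{theorem}
\label{thm:integral}
There is a $0.52$-competitive randomized integral algorithm for two-sided online bipartite matching. It does not need to know the sides of the vertices.
\end{theorem}

The optimal integral ratio therefore lies in $[0.52,\Gamma^*]$, an interval of length less than $0.007$. We do not settle whether it equals $\Gamma^*$. Unlike the algorithm of~\cite{GKMSW19}, ours is analyzed only for bipartite graphs. It computes probabilities concerning its own past run, and we make no claim about its running time.

\subsection{Related Work}

See~\cite{HTW24} for a survey. Exact ratios are known for some sparse classes. For maximum degree three, the optimal fractional ratio is $4/(9-\sqrt5)\approx0.591$, by Buchbinder, Segev, and Tkach~\cite{BST19} and Pashkovich and Snow~\cite{PS26}. For forests, Bosek et al.~\cite{BGPZ26} proved that both the fractional and the integral optimum are $4/7$. By Theorem~\ref{thm:degree}, this advantage of forests does not extend to graphs of large girth.

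In the harder edge arrival model, the ratio is at most $1/2+O(1/\Delta)$~\cite{GKMSW19}, and Wajc~\cite{Wajc26} showed that the fractional optimum on $n$ vertices is $1/2+\Theta(1/n)$. In the easier fully online model, where decisions may wait until a deadline, Ranking already beats $1/2$~\cite{HKTWZZ20}.

\section{Preliminaries}
\label{sec:prelim}

A fractional algorithm gives each edge $e$ a value $x_e\ge0$ when it appears, subject to $x_v:=\sum_{e\ni v}x_e\le1$ for every vertex $v$. Its value is $\alg=\sum_e x_e$, and $\opt$ is the size of a maximum matching. Taking expectations turns any randomized algorithm into a deterministic fractional one of the same value. Negative results therefore need to consider only the latter.

\paragraph{Ideas Behind the Construction.}
As in~\cite{Tang26}, a new vertex is joined to a group of old ones. It is then either removed together with a partner or kept for later use. We make this choice at random, and we regroup the surviving vertices into small blocks after every step. The probabilities and population sizes come from the function of Wang and Wong~\cite{WW15}. At the optimal value of $k$ the population reproduces itself, so the process can be repeated without degrees or sizes growing. The algorithm is then bounded by a random set that covers each edge almost once in expectation.

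\paragraph{Ideas Behind the Integral Algorithm.}
We use the gain-sharing analysis of Ranking by Devanur, Jain, and Kleinberg~\cite{DJK13}, in the pricing form of Eden et al.~\cite{EFFS21}. Every vertex draws a random \emph{offer}, and a newcomer takes the best available offer if it exceeds a threshold. The threshold depends on the distribution of the algorithm's state, a kind of information also used in~\cite{GKMSW19}. The distribution of an offer depends on the probability that its owner was matched on arrival, in the spirit of the history-based prices of~\cite{TZ24}.

The obstacle is that the event that a vertex stays unmatched on arrival is correlated with the offers of other vertices. Gamlath et al.\ prove that such correlations are mostly weak in their algorithm. We instead choose offers for which the analysis works under \emph{every} correlation (Lemma~\ref{lem:buyer}).

\paragraph{Roadmap.}
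Section~\ref{sec:math} collects the analytic facts. Section~\ref{sec:construction} gives the hard distribution, and Section~\ref{sec:proofdegree} proves Theorem~\ref{thm:degree}. Section~\ref{sec:algorithm} gives the integral algorithm, and Section~\ref{sec:proofintegral} proves Theorem~\ref{thm:integral}.

\section{Mathematical Facts}
\label{sec:math}

\subsection{A Stationary Population}

The logarithm of $\left(\frac{k+1}{2}\right)^{\frac{k+1}{2k}}\left(\frac{k-1}{2}\right)^{\frac{k-1}{2k}}$ has derivative $\frac{1}{2k^2}\left(2k-\ln\frac{k+1}{k-1}\right)$. Hence the maximum defining $\Gamma^*$ is attained at the unique $k>1$ with
\begin{equation}
\label{eq:k}
\ln\frac{k+1}{k-1}=2k~.
\end{equation}
Fix this $k\approx1.1997$ and put $\eta=(k^2-1)/4$. For a function $\psi$ on $[0,1]$, write $\bar\psi(y)=\psi(1-y)$. The function of Wang and Wong is
\[
f(y)=\left(\tfrac{k+1}{2}-y\right)^{\frac{k+1}{2k}}\left(\tfrac{k-1}{2}+y\right)^{\frac{k-1}{2k}}~.
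\]
Direct calculation gives
\[
P:=f\bar f=\eta+y(1-y)~,\qquad f'=-y/\bar f~,\qquad \Gamma^*=1/(1+f(0))~.
\]
In particular $0<f\le f(0)<1$ on $[0,1]$. Define
\[
g=\frac{f}{f+1-y}~,\qquad \lambda=\frac{\eta}{(f+1-y)\bar f}~,\qquad I(y)=\int_0^y\frac{s\dd s}{P(s)^2}~,\qquad N=(f+1-y)I~.
\]
All these functions are smooth on $[0,1]$. We have $g>0$, $g(1)=1$, $0<\lambda\le1$, and $N(0)=0$.

\begin{claim}
\label{cl:g}
We have $g'/g=\lambda/f$ and $g+(1-\lambda)\bar g=1$.
\end{claim}
\begin{proof}
Since $f+(1-y)f'=\eta/\bar f$, we get $g'/g=\frac{f+(1-y)f'}{f(f+1-y)}=\lambda/f$. Since $(f+1-y)\bar f-\eta=(1-y)(\bar f+y)$, we get
\[
1-\lambda=\frac{1-y}{f+1-y}\cdot\frac{\bar f+y}{\bar f}=\frac{1-g}{\bar g}~.\qedhere
\]
\end{proof}

In the construction, $N(y)$ is the population at stage $y$. The next lemma is its balance equation. This is where the optimality of $k$ is used.

\begin{lemma}
\label{lem:population}
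Let $\sigma=(1-\lambda)N/f$. Then
\[
N'=-\frac{\lambda N}{f}+\bar\sigma~,\qquad \int_0^1\frac{\lambda N}{f}\dd y=1~,\qquad N(1)=\frac1{f(0)}~.
\]
\end{lemma}
\begin{proof}
Write $P=k^2/4-(y-1/2)^2$. By~\eqref{eq:k}, $\int_0^1P^{-1}=\frac2k\ln\frac{k+1}{k-1}=4$. Integrating the identity
\[
\left(\frac{y-1/2}{P}\right)'=\frac{k^2}{2P^2}-\frac1P
\]
gives $\frac{k^2}{2}\int_0^1P^{-2}=4+\frac1\eta=\frac{k^2}{\eta}$. Thus $\int_0^1P^{-2}=2/\eta$, and $I(1)=1/\eta$ by the symmetry of $P$. The functions $I+\bar I$ and $1/P$ have the same derivative $(2y-1)/P^2$ and agree at $0$. Hence $I+\bar I=1/P$.

By Claim~\ref{cl:g} and $gN=fI$,
\[
g\left(N'+\frac{\lambda N}{f}\right)=(fI)'=\frac{y}{\bar f}\left(\frac1P-I\right)=\frac{y\bar I}{\bar f}=\frac{(1-\bar g)\bar N}{\bar f}=g\bar\sigma~.
\]
This is the first identity. Next, $\lambda N/f=\eta I/P$. By symmetry its integral is $\frac\eta2\int_0^1(I+\bar I)/P=\frac\eta2\int_0^1P^{-2}=1$. Finally, $N(1)=f(1)/\eta=1/f(0)$.
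\end{proof}

\subsection{Distributions of Offers}

Let $\alpha:[0,1]\to[0,1]$ vanish on $[0,s_0]$ and interpolate linearly between the points $(s_i,\alpha_i)$ of Table~\ref{tab}. On $[s_{i-1},s_i]$ write $\alpha(s)=\gamma_is-\kappa_i$. The slopes $\gamma_i$ are positive and increasing, so every $\kappa_i$ is positive and
\begin{equation}
\label{eq:alpha}
\alpha(s)=\max\Big\{0,\ \max_{1\le i\le10}(\gamma_is-\kappa_i)\Big\}~.
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{c|ccc|ccc}
$i$ & $s_i$ & $\alpha_i$ & $\gamma_i$ & $X_i\le$ & $V_i\ge$ & $V_i+\alpha_{9-i}\ge$\\
\hline
0 & 0.05 & 0 & & 0 & 0.03160 & 0.52010\\
1 & 0.15 & 0.0493 & 0.493 & 0.06415 & 0.09318 & 0.52008\\
2 & 0.25 & 0.0998 & 0.505 & 0.14437 & 0.15155 & 0.52005\\
3 & 0.35 & 0.1513 & 0.515 & 0.23282 & 0.20783 & 0.52003\\
4 & 0.45 & 0.2039 & 0.526 & 0.32736 & 0.26260 & 0.52010\\
5 & 0.55 & 0.2575 & 0.536 & 0.42684 & 0.31618 & 0.52008\\
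6 & 0.65 & 0.3122 & 0.547 & 0.53095 & 0.36873 & 0.52003\\
7 & 0.75 & 0.3685 & 0.563 & 0.64051 & 0.42031 & 0.52011\\
8 & 0.85 & 0.4269 & 0.584 & 0.75662 & 0.47091 & 0.52021\\
9 & 0.95 & 0.4885 & 0.616 & 0.88194 & 0.52040 & 0.52040\\
10 & 1 & 0.52 & 0.630 & & &
\end{tabular}
\caption{The values $s_i,\alpha_i,\gamma_i$ are exact. The last three columns bound the quantities in~\eqref{eq:X} and~\eqref{eq:V}.}
\label{tab}
\end{table}

For a measure $\nu$ on $(0,1)$, let $H(b)=\int_{(0,b]}(1-z)\dd\nu(z)$. Call $\nu$ \emph{$p$-admissible} if it has no atoms, has total mass at most $p$, and satisfies
\begin{equation}
\label{eq:admissible}
H(b)\le pb\quad\text{and}\quad H(b)(\gamma_i-b)\le\kappa_ib\qquad\text{for all }b\in[0,1]\text{ and }1\le i\le10~.
\end{equation}

\begin{lemma}
\label{lem:offers}
For every $p\in[0,1]$ there is a $p$-admissible measure $\nu_p$ whose function $H_p$ satisfies $H_p(1)+\alpha(1-p)\ge0.52$.
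\end{lemma}
\begin{proof}
First let $p=s_j$ with $0\le j\le9$. The function $\beta(s)=\alpha(s)/s$ increases strictly from $0$ to $0.52$ on $[s_0,1]$. Put $\phi_i=s_i-\alpha_i$ and
\begin{equation}
\label{eq:X}
X_j:=\int_{s_0}^{s_j}\frac{\alpha'(s)}{1-\beta(s)}\dd s=\sum_{i=1}^j\frac{\gamma_i}{1-\gamma_i}\left(s_i-s_{i-1}-\frac{\kappa_i}{1-\gamma_i}\ln\frac{\phi_i}{\phi_{i-1}}\right).
\end{equation}
Table~\ref{tab} shows that $X_j\le p$. Hence $b^*:=1-(1-\beta(p))e^{X_j/p-1}$ lies in $[\beta(p),1)$. Define a continuous non-decreasing function $H$ by
\[
H(\beta(s))=\alpha(s)\quad\text{for }s\in[s_0,p]~,\qquad H(b)=p\min\{b,b^*\}\quad\text{for }b\ge\beta(p)~.
\]
Let $\nu_p$ have density $H'(b)/(1-b)$. Its mass is $X_j+p\ln\frac{1-\beta(p)}{1-b^*}=p$.

For each $b$ there is an $s\le p$ with $H(b)\le sb$ and $\alpha(s)\le sb$: take $s=\beta^{-1}(b)$ if $b\le\beta(p)$, and $s=p$ otherwise. By~\eqref{eq:alpha}, $s(\gamma_i-b)\le\gamma_is-\alpha(s)\le\kappa_i$. Both conditions in~\eqref{eq:admissible} follow, the second being trivial when $\gamma_i\le b$. Moreover,
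\begin{equation}
\label{eq:V}
V_j:=H(1)=pb^*=s_j-\phi_j\,e^{X_j/s_j-1}~.
\end{equation}
Since $1-s_j=s_{9-j}$, the last column of the table gives the required inequality.

For $p=0$ take the zero measure and use $\alpha(1)=0.52$. Between consecutive points of $\{0,s_0,\dots,s_9\}$, interpolate the measures linearly. This works because~\eqref{eq:admissible} and the mass bound are linear in $(p,\nu)$, while $\alpha(1-p)$ is affine on each such interval. For $p>s_9$ take $\nu_p=\nu_{s_9}$.
\end{proof}

\section{Main Construction}
\label{sec:construction}

Fix a large integer $d$ and an integer $\ell\ge0$. Constants in $O(\cdot)$ are absolute. Put $L=\ell(2d)^\ell$ and $M=d^3(1+L)$. For $0\le j<d$, define
\[
\tau_j=\frac jd~,\quad D_j=\lceil df(\tau_j)\rceil~,\quad n_j=\left\lceil\frac{MN(\tau_j)}{D_j}\right\rceil,\quad r_j=\lfloor\lambda(\tau_j)n_j\rfloor~,\quad N_j=n_jD_j~.
\]
Note that $D_j\le d$ and $n_0=r_0=N_0=0$.

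The instance has $d$ rounds of $d$ steps each. Step $j$ of round $i$ works on a pool of vertices $A_{i,j}$. All pools are initially empty.

\paragraph{Steps $j=1,\dots,d-1$.}
\begin{enumerate}
\item Form $n_j$ disjoint \emph{blocks} of $D_j$ \emph{members}, one block after another. As the next member, take the earliest unused vertex of $A_{i,j}$ whose distance in the current graph from all present members of the block exceeds $\ell$. If there is none, let a new isolated vertex arrive and use it. Once a block is full, a new vertex, its \emph{head}, arrives and is joined to exactly its members.
\item Choose $r_j$ of the $n_j$ blocks uniformly at random. In each of them, \emph{retire} the head and one uniformly random member.
\item Put the other members into $A_{i,j+1}$. Put the other heads into $A_{i+1,d-j}$, or \emph{drop} them if $i=d$. Drop all unused vertices of $A_{i,j}$.
\end{enumerate}

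\paragraph{Step $d$.}
For each vertex of $A_{i,d}$, a new \emph{pendant} vertex arrives and is joined only to it.

\medskip
Retired and dropped vertices receive no further edges. The process never looks at the algorithm, so it defines a distribution over instances.

\subsection{Basic Properties}

\begin{claim}
\label{cl:graph}
The graph is bipartite, with sides known on arrival. Its maximum degree is at most $2d$, and its girth exceeds $\ell$.
\end{claim}
\begin{proof}
Place the pool vertices and members of round $i$ on side $i\bmod2$, and the heads and pendants of that round on the other side. This is consistent, since heads only enter pools of round $i+1$.

A vertex has at most $d$ earlier neighbors. It is a member of at most $d-1$ blocks and has at most one pendant, so its degree is at most $2d$.

The last vertex of a cycle to arrive is a head. Its two neighbors on the cycle were at distance greater than $\ell$ just before it arrived.
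\end{proof}

\begin{claim}
\label{cl:drop}
In each step, $O(M/d^2)$ unused pool vertices are dropped.
\end{claim}
\begin{proof}
Since $M\ge d^3$ and $f$ is bounded away from zero,
\begin{equation}
\label{eq:counts}
N_j=MN(\tau_j)+O\!\left(\frac M{d^2}\right),\quad n_j=\frac Md\cdot\frac{N}{f}(\tau_j)+O\!\left(\frac M{d^2}\right),\quad r_j=\frac Md\cdot\frac{\lambda N}{f}(\tau_j)+O\!\left(\frac M{d^2}\right).
\end{equation}
For $1\le j<d$, the pool $A_{i,j}$ has at most $S_j=(N_{j-1}-r_{j-1})+(n_{d-j}-r_{d-j})$ vertices. By Taylor's theorem and Lemma~\ref{lem:population},
\[
S_j-N_j=\frac Md\left(-N'-\frac{\lambda N}{f}+\bar\sigma\right)(\tau_j)+O\!\left(\frac M{d^2}\right)=O\!\left(\frac M{d^2}\right).
\]
If the step introduces no isolated vertex, it uses $N_j$ pool vertices, and the claim follows.

Otherwise, consider a moment when an isolated vertex is introduced. Every unused pool vertex is then within distance $\ell$ of one of fewer than $d$ members. Each member has at most $L$ other vertices within that distance. So at most $dL\le M/d^2$ pool vertices are unused.
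\end{proof}

Let $C$ consist of all dropped vertices and all vertices of the pools $A_{i,d}$. Every vertex is retired, is a pendant, or belongs to $C$.

\begin{claim}
\label{cl:sizes}
For every outcome of the process, the graph has $O(dM)$ vertices, and
\[
|C|\le dM\big(N(1)+O(1/d)\big)~,\qquad \opt\ge dM\big(N(1)+1-O(1/d)\big)~.
\]
\end{claim}
\begin{proof}
By~\eqref{eq:counts}, $|A_{i,d}|=N_{d-1}-r_{d-1}=M(N(1)+O(1/d))$. The unused pool vertices dropped in all steps number $O(M)$ by Claim~\ref{cl:drop}. The heads dropped in the last round number at most $\sum_jn_j=O(M)$. This bounds $|C|$.

The retired pairs and the pendant edges form a matching. By~\eqref{eq:counts} and Lemma~\ref{lem:population}, each round retires $\sum_jr_j=M(1+O(1/d))$ pairs. This bounds $\opt$. Adding up the three kinds of vertices gives $O(dM)$.
\end{proof}

\subsection{Competitive Analysis}

\begin{lemma}
\label{lem:cover}
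Every fractional algorithm satisfies $(1-O(1/d))\,\E[\alg]\le\E|C|$.
\end{lemma}
\begin{proof}
Let $q_j=\prod_{m=j}^{d-1}(1-\lambda(\tau_m)/D_m)$. By Claim~\ref{cl:g} and $g(1)=1$,
\[
\ln q_j=-\int_{\tau_j}^1\frac\lambda f\dd y+O(1/d)=\ln g(\tau_j)+O(1/d)~.
\]
Consider an edge $e$ between a member $u$ and a head $v$, created in step $j$. Condition on the entire history up to its arrival. This determines $x_e$, but not the retirements of the current step.

A member in step $m$ is retired with conditional probability $r_m/(n_mD_m)\le\lambda(\tau_m)/D_m$, and a member that is never retired ends in $C$. Thus $u\in C$ with probability at least $q_j$. The head $v$ survives the current step with probability at least $1-\lambda(\tau_j)$. It is then dropped or enters a pool of step $d-j$. Thus $v\in C$ with probability at least $(1-\lambda(\tau_j))q_{d-j}$. By Claim~\ref{cl:g},
\[
\E\big[\,|e\cap C|\ \big|\ \text{history}\big]\ge g(\tau_j)+(1-\lambda(\tau_j))\,g(1-\tau_j)-O(1/d)=1-O(1/d)~.
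\]
A pendant edge always has an endpoint in $C$. Multiplying by $x_e$ and summing over the edges gives
\[
(1-O(1/d))\,\E[\alg]\le\E\sum_ex_e\,|e\cap C|=\E\sum_{u\in C}x_u\le\E|C|~.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:degree}}
\label{sec:proofdegree}

\paragraph{The Negative Result.}
By Claim~\ref{cl:sizes} and Lemmas~\ref{lem:cover} and~\ref{lem:population}, every fractional algorithm has, on some outcome of the construction, ratio at most
\[
\frac{N(1)}{N(1)+1}+O(1/d)=\frac1{1+f(0)}+O(1/d)=\Gamma^*+O(1/d)~.
\]
Take $d=\lfloor\Delta/2\rfloor$ and apply Claim~\ref{cl:graph}. This proves (a) for large $\Delta$, and enlarging $c_1$ covers the remaining values. For $\ell=0$ the graph has $O(d^4)$ vertices, which gives the bound $\Gamma^*+O(n^{-1/4})$.

\paragraph{The Positive Result.}
We use the water-filling algorithm of~\cite{WW15,TZ24} and keep a second-order term in its analysis. Let $h(y)=\Gamma^*(y+f(1-y))$. Then
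\[
h(1)=1~,\qquad h'=\Gamma^*/g\ge\Gamma^*~,\qquad (1-g(y))\,h(1-y)=\Gamma^*(1-y)~.
\]
Each vertex $u$ has a level $y_u\in[0,1]$. When $v$ arrives, take the largest $\theta\in[0,1]$ such that
\[
\sum_u\big(h(\theta)-h(y_u)\big)^+\le h(1-\theta)~,
\]
where $u$ ranges over the earlier neighbors of $v$. Equality holds unless $\theta=1$. Set $x_{uv}=(h(\theta)-h(y_u))^+$, raise each $y_u$ to $\max\{y_u,\theta\}$, and set $y_v=1-\theta$. By induction, $\Gamma^*y_u\le x_u\le h(y_u)\le1$ for every vertex, and $y$ is a fractional vertex cover.

Let $\mu=\frac12\min_{[0,1]}g'/h'$, which is positive by Claim~\ref{cl:g}. For a neighbor with $y_u<\theta$ before the update,
\[
\Gamma^*(\theta-y_u)=\int_{y_u}^\theta gh'\dd y\le g(\theta)x_{uv}-\mu x_{uv}^2~.
\]
Also $\Gamma^*y_v=(1-g(\theta))\sum_ux_{uv}$, where both sides vanish if $\theta=1$. Summing over all arrivals,
\[
\alg\ge\Gamma^*\sum_uy_u+\mu\sum_ex_e^2\ge\Gamma^*\,\opt+\mu\sum_ex_e^2~.
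\]
Each edge of a maximum matching has an endpoint $u$ with $y_u\ge1/2$. For this endpoint $x_u\ge1/4$, so $\sum_{e\ni u}x_e^2\ge1/(16\Delta)$ by Cauchy--Schwarz. Every edge is counted at most twice, hence $\sum_ex_e^2\ge\opt/(32\Delta)$. This proves (b) with $c_2=\mu/32$. \qed

\section{The Integral Algorithm}
\label{sec:algorithm}

Every vertex $u$ holds an offer $b_u\in[0,1)$, drawn once. When $v$ arrives, let $B_v$ be the largest offer among its unmatched earlier neighbors, or $0$ if there is no such neighbor. All probabilities below refer to the offers of the earlier vertices, for the graph and arrival order revealed so far.

\begin{enumerate}
\item Let $t_v$ be the smallest $t\in[0,1]$ such that
\begin{equation}
\label{eq:threshold}
\E\big[(\gamma_i-B_v)\,\one[B_v>t]\big]\le\kappa_i\qquad\text{for all }1\le i\le10~.
\end{equation}
\item If $B_v>t_v$, match $v$ to the unmatched neighbor with offer $B_v$, breaking ties by arrival order.
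\item Let $p_v=\Pr[B_v\le t_v]$. Independently of everything else, draw $b_v$ from the sub-probability measure $\nu_{p_v}/p_v$ of Lemma~\ref{lem:offers}, and set $b_v=0$ with the remaining probability. If $p_v=0$, set $b_v=0$.
\end{enumerate}

The numbers $t_v$ and $p_v$ depend only on the revealed instance, and not on the realized offers. In particular, the offers are mutually independent.

When $v$ is matched to an earlier vertex $u$, we give $v$ the \emph{active gain} $b_u$ and give $u$ the \emph{passive gain} $1-b_u$. Let $a_v$ and $z_v$ be the expected active and passive gains of $v$. Then
\[
a_v=\E\big[B_v\,\one[B_v>t_v]\big]\qquad\text{and}\qquad\E[\alg]=\sum_v(a_v+z_v)~.
\]

\subsection{Basic Properties}

\begin{claim}
\label{cl:threshold}
The threshold $t_v$ exists, and $a_v\ge\alpha(1-p_v)$. If $t_v>0$, then one of the inequalities~\eqref{eq:threshold} is an equality at $t=t_v$.
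\end{claim}
\begin{proof}
The offers have no atoms in $(0,1]$, so neither does $B_v$. The left sides of~\eqref{eq:threshold} are therefore continuous in $t\in[0,1]$, and they vanish at $t=1$. This gives existence and the last assertion. At $t=t_v$ the inequalities read $a_v\ge\gamma_i(1-p_v)-\kappa_i$. Now use $a_v\ge0$ and~\eqref{eq:alpha}.
\end{proof}

Fix an edge $(u,v)$ with $u$ arriving first. The \emph{modified run} replaces $b_u$ by $0$ and keeps all other offers and all thresholds. Let $B'_v$ be the best offer that $v$ sees in this run. It does not depend on $b_u$. The next claim is the usual monotonicity property of Ranking~\cite{KVV90,DJK13,HKTWZZ20}. It is the only place where the analysis uses bipartiteness.

\begin{claim}
\label{cl:monotone}
For every realization of the offers, $B'_v\le B_v$. If $u$ is not matched on arrival and $b_u>\max\{t_v,B'_v\}$, then $u$ receives its passive gain.
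\end{claim}
\begin{proof}
Call a vertex \emph{available} in a run if it has arrived, is unmatched, and has a positive offer. We show that the following holds from the arrival of $u$ onward. On the side of $u$, the available set of the real run contains that of the modified run. On the other side, the reverse inclusion holds.

This is true just after $u$ arrives. Consider a later arrival $w$. Its neighbors lie on one side. Call the run with the larger available set on that side \emph{rich}, and the other run \emph{poor}. If the rich run matches $w$ to a vertex that is also available in the poor run, then the poor run makes the same choice. So the inclusion on that side persists. If the rich run leaves $w$ unmatched, then so does the poor run. So the reverse inclusion on the side of $w$ persists too. Applying the invariant just before $v$ arrives gives $B'_v\le B_v$.

For the second assertion, the two runs make the same decisions as long as no later vertex takes $u$. If $u$ is still unmatched when $v$ arrives, then $b_u$ is the best offer to $v$ and exceeds $t_v$. So $v$ takes $u$.
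\end{proof}

\subsection{Competitive Analysis}

The next lemma makes no assumption on how the event $F$ is related to $B_v$.

\begin{lemma}
\label{lem:buyer}
Let $F$ be an event of probability $p$, and let $H$ be the function of a $p$-admissible measure. Then, for every vertex $v$,
\[
\E\big[\one_F\,H(\max\{t_v,B_v\})\big]\le p\,a_v~.
\]
\end{lemma}
\begin{proof}
Write $t=t_v$ and $B=B_v$. If $t=0$, then $H(B)\le pB$ bounds the left side by $p\,\E[B]=p\,a_v$.

Suppose $t>0$. By Claim~\ref{cl:threshold}, some pair $(\gamma,\kappa)=(\gamma_i,\kappa_i)$ satisfies $\E[(\gamma-B)\one[B>t]]=\kappa$. We claim that
\begin{equation}
\label{eq:pointwise}
H(b)-H(t)\le pb-pH(t)\,\frac{\gamma-b}{\kappa}\qquad\text{for all }b\in[t,1]~.
\end{equation}
With $w=p(\gamma-b)/\kappa$, this says $H(b)+(w-1)H(t)\le pb$. If $w\le1$, it follows from the first condition in~\eqref{eq:admissible}. If $w>1$, the left side is at most $wH(b)$, which is at most $pb$ by the second condition.

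Since $H$ is non-decreasing and $\one_F\le1$, inequality~\eqref{eq:pointwise} gives
\begin{align*}
\E\big[\one_F\,H(\max\{t,B\})\big]&\le pH(t)+\E\big[(H(B)-H(t))\,\one[B>t]\big]\\
&\le pH(t)+p\,a_v-pH(t)=p\,a_v~.\qedhere
\end{align*}
\end{proof}

\begin{lemma}
\label{lem:passive}
For every edge $(u,v)$ with $u$ arriving first, $z_u+a_v\ge H_{p_u}(1)$.
\end{lemma}
\begin{proof}
Write $p=p_u$ and $H=H_p$. If $p=0$, then $H=0$ and there is nothing to prove. Otherwise, let $F$ be the event that $u$ is not matched on arrival, so that $\Pr[F]=p$. Put $Y=\max\{t_v,B'_v\}$. The offer $b_u$ is independent of the pair $(F,Y)$, and its law on $(0,1)$ is $\nu_p/p$. By the two parts of Claim~\ref{cl:monotone},
\begin{align*}
z_u&\ge\E\big[\one_F\,(1-b_u)\,\one[b_u>Y]\big]=\frac1p\,\E\big[\one_F\,(H(1)-H(Y))\big]\\
&\ge H(1)-\frac1p\,\E\big[\one_F\,H(\max\{t_v,B_v\})\big]~.
\end{align*}
By Lemma~\ref{lem:buyer}, the last expression is at least $H(1)-a_v$.
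\end{proof}

\section{Proof of Theorem~\ref{thm:integral}}
\label{sec:proofintegral}

Let $(u,v)$ be an edge with $u$ arriving first. Claim~\ref{cl:threshold} and Lemmas~\ref{lem:passive} and~\ref{lem:offers} give
\[
a_u+z_u+a_v\ge\alpha(1-p_u)+H_{p_u}(1)\ge0.52~.
\]
All gains are non-negative. Summing over the edges of a maximum matching therefore yields
\[
\E[\alg]=\sum_w(a_w+z_w)\ge0.52\cdot\opt~.
\]
The algorithm never refers to the bipartition, so the theorem follows. \qed

\begin{thebibliography}{99}

\bibitem{BGPZ26}
B.~Bosek, G.~Gutowski, P.~Putra, and A.~Zych-Pawlewicz.
Tight competitive bounds for online matching on forests.
arXiv:2611.12210, 2026.

\bibitem{BST19}
N.~Buchbinder, D.~Segev, and Y.~Tkach.
Online algorithms for maximum cardinality matching with edge arrivals.
\emph{Algorithmica}, 81(5):1781--1799, 2019.

\bibitem{DJK13}
N.~R. Devanur, K.~Jain, and R.~D. Kleinberg.
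Randomized primal-dual analysis of RANKING for online bipartite matching.
In \emph{SODA}, 2013.

\bibitem{EFFS21}
A.~Eden, M.~Feldman, A.~Fiat, and K.~Segal.
An economics-based analysis of RANKING for online bipartite matching.
In \emph{SOSA}, 2021.

\bibitem{GKMSW19}
B.~Gamlath, M.~Kapralov, A.~Maggiori, O.~Svensson, and D.~Wajc.
Online matching with general arrivals.
In \emph{FOCS}, 2019.

\bibitem{HKTWZZ20}
Z.~Huang, N.~Kang, Z.~G. Tang, X.~Wu, Y.~Zhang, and X.~Zhu.
Fully online matching.
\emph{Journal of the ACM}, 67(3), 2020.

\bibitem{HTW24}
Z.~Huang, Z.~G. Tang, and D.~Wajc.
Online matching: A brief survey.
\emph{SIGecom Exchanges}, 22(1), 2024.

\bibitem{KVV90}
R.~M. Karp, U.~V. Vazirani, and V.~V. Vazirani.
An optimal algorithm for on-line bipartite matching.
In \emph{STOC}, 1990.

\bibitem{PS26}
K.~Pashkovich and T.~Snow.
Online algorithm for fractional matchings with edge arrivals in graphs of maximum degree three.
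arXiv:2602.07355, 2026.

\bibitem{Tang26}
Z.~G. Tang.
Optimal competitive ratio of two-sided online bipartite matching.
arXiv:2602.18049, 2026.

\bibitem{TZ24}
Z.~G. Tang and Y.~Zhang.
Improved bounds for fractional online matching problems.
In \emph{EC}, 2024.

\bibitem{Wajc26}
D.~Wajc.
Asymptotically tight fractional online matching under edge arrivals.
arXiv:2608.23350, 2026.

\bibitem{WW15}
Y.~Wang and S.~C.-w. Wong.
Two-sided online bipartite matching and vertex cover: Beating the greedy algorithm.
In \emph{ICALP}, 2015.

\end{thebibliography}

\end{document}
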